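\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}

\begin{document}

\title{Exact Tunneling Time Distribution in Nelson's Quantum Mechanics and Its Classical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of the time in which a transmitted Nelson path passes through an arbitrary one-dimensional barrier. For a wide wave packet it is the law of a sum of independent exponential times, whose rates are the Dirichlet eigenvalues of $H_{\rm Schr}-E+mv^2$ divided by $\hbar$, where $v$ is the current velocity. We give an explicit error bound which remains useful at exponentially small transmission. The two relations between average and deviation found numerically by Hara and Ohba become sharp inequalities for barriers of any shape. Their $\hbar^{1/2}$ law for the deviation is proved for the rectangular barrier. For a smooth barrier it is replaced by an $\hbar^{1/3}$ law with a universal non-Gaussian limit.
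\end{abstract}

\maketitle

\section{Introduction}

The question of how long a particle takes to tunnel goes back to MacColl \cite{MacColl}. Some answers follow the peak of a wave packet. Others attach a clock to the barrier, as does the traversal time of B\"uttiker and Landauer \cite{BL}. A third group assigns paths to the particle, as in Bohmian mechanics \cite{Leavens}. Reviews are given in Refs.~\cite{HS,LM}.

In Nelson's quantum mechanics \cite{Nelson} the paths are those of a diffusion, so the tunneling time has a distribution. Rectangular barriers were studied in this framework in Refs.~\cite{CW,IOY1,IOY2,HO}. Imafuku, Ohba and Yamanaka separated the passing time from the time spent hesitating before the passage \cite{IOY1}. Approximating the drift in an opaque barrier by a constant, they obtained the WKB time $md/\hbar\kappa$, where $d$ is the width and $\kappa$ the decay constant \cite{IOY2}. Hara and Ohba \cite{HO} simulated the distribution for wave packets. They found $\Delta\tau\propto\langle\tau\rangle$ for $\kappa d\lesssim2$ and $\Delta\tau\propto\sqrt{\langle\tau\rangle}$ for $\kappa d\gtrsim2$, and interpreted the change as a transition from wave to particle behavior. They also fitted a Gamma distribution whose shape appeared to depend on $\kappa d$ alone. More recently, Schafaschek, Vasconcelos and Mac\^edo \cite{SVM} obtained the mean and the exponential tail of first-passage times for bound states of double wells, where the drift is stationary and there is no current.

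For a time-homogeneous diffusion, the representation of passage times by sums of exponentials is classical \cite{Kent}. Passage times also appear in chemical physics as transition path times \cite{ZJZ,CGLM}, and in one dimension their deviation is known to be smaller than their mean \cite{SBM}. These results do not apply directly to a wave packet. Its drift depends on time and is singular at nodes, and the paths must be conditioned on a rare event in their future.

In this paper we first overcome this difficulty and obtain the limiting distribution for any barrier, with an error bound (Theorem~\ref{t1}). Next we prove two sharp inequalities between average and deviation (Theorem~\ref{t2}) and solve the rectangular barrier (Theorem~\ref{t3}). Last we find the limit $\hbar\to0$ for smooth barriers (Theorem~\ref{t4}).

We set $m=\hbar=1$ until Sec.~IV. The potential $V$ is real, bounded and compactly supported, and we time the passage through an interval $I=[a,b]$ of length $d$. Let $\varphi_p$ be the stationary solution of energy $p^2/2$ which equals $e^{ipx}$ to the right of the potential, and let $T_p$ be the transmission amplitude. The packet incident from the left is
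\begin{equation}
\psi(x,t)=\frac1{\sqrt{2\pi}}\int A(p)\,T_p\,\varphi_p(x)\,e^{-ip^2t/2}\,dp,\qquad A\in C_c^\infty(0,\infty),\quad\int|A|^2dp=1 .
\label{packet}
\end{equation}
This includes a Gaussian packet with its momentum tails cut off. The transmission probability is $P_{\rm tr}=\int|AT_p|^2dp$.

\section{Tunneling time of the transmitted sample paths}

A Nelson path obeys
\begin{equation}
dX_t=B(X_t,t)\,dt+dW_t,\qquad B=(\mathrm{Re}+\mathrm{Im})\,\frac{\partial_x\psi}{\psi},
\label{sde}
\end{equation}
where $W$ is a Brownian motion. Carlen \cite{Carlen} proved that, for bounded $V$ and $\psi$ of finite energy, there is a continuous process which solves (\ref{sde}) and has density $|\psi(x,t)|^2$ at every time. We use only these two properties.

We call a path transmitted if $X_t\to+\infty$ as $t\to\infty$. Its \emph{passing time} $\tau$ runs from its last visit to $a$ until its next visit to $b$. The total time spent in $I$ is a different quantity, which we treat at the end of this section.

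Fix a reference wave number $k>0$, and put $E=k^2/2$ and $\varphi=\varphi_k$. Since $\varphi$ carries the current $k$, it has no zeros. Its phase $S$, normalized by $S(a)=0$, satisfies $S'=k/|\varphi|^2$. Thus $S'$ is the current velocity, and $S\to\pm\infty$ as $x\to\pm\infty$. Define
\begin{equation}
H=-\frac12\frac{d^2}{dx^2}+V-E+S'^2\quad\text{on $I$, with Dirichlet conditions.}
\label{H}
\end{equation}
Its eigenvalues $\lambda_1<\lambda_2<\cdots$ will be seen to be positive. With independent exponential variables $\mathcal E_n$ of mean one, put
\begin{equation}
\tau_*=\sum_{n\ge1}\frac{\mathcal E_n}{\lambda_n},\qquad \Phi(\theta)=\E\, e^{i\theta\tau_*}=\prod_{n\ge1}\Big(1-\frac{i\theta}{\lambda_n}\Big)^{-1}.
\label{law}
\end{equation}

To state the error, let $w=1-e^{-2S}$ for $x>a$ and $w=0$ for $x\le a$. Let $r_p=\varphi_p/\varphi$, and for a function of $p$ write $\|F\|^2=P_{\rm tr}^{-1}\int|AT_p|^2|F_p|^2\,dp/p$. Put
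\begin{equation}
M=\sup_{a<x\le b}\frac2{w(x)}\int_a^x\frac{w^2}{w'}\,dy,\qquad
\eta=2\sqrt2\,k\int_a^\infty e^{-2S(x)}\,\|r(x)\|\,\|r'(x)\|\,dx .
\label{eta}
\end{equation}

\begin{theorem}\label{t1}
(i) For every packet (\ref{packet}) and every real $\theta$,
\begin{equation}
\big|\E[e^{i\theta\tau}\mid{\rm transmitted}]-\Phi(\theta)\big|\le(2+M|\theta|)\,\eta .
\label{main}
\end{equation}
(ii) Fix $V$ and $I$, and let $A(p)=\sigma^{-1/2}A_0((p-k)/\sigma)$ with $A_0\in C_c^\infty(\mathbb R)$. As $\sigma\to0$, we have $\eta=O(\sigma)$ and the passing time of the transmitted paths converges in law to $\tau_*$. Its mean and variance converge to
\begin{equation}
\langle\tau_*\rangle=\int_IG(x,x)\,dx,\qquad\Delta\tau_*^2=\iint_{I^2}G(x,y)^2\,dx\,dy,
\label{moments}
\end{equation}
where $G$ is the symmetric kernel given for $x\le y$ by
\begin{equation}
G(x,y)=\frac{2|\varphi(x)\varphi(y)|\,\sinh S(x)\,\sinh[S(b)-S(y)]}{k\,\sinh S(b)} .
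\label{green}
\end{equation}
\end{theorem}

\noindent\emph{Proof. Step 1: the paths escape.} This is familiar from the scattering theory of Nelson paths \cite{PU}, and here it has a short proof. By Plancherel's theorem in $t$, the function $|\psi|^2+|\partial_x\psi|^2$ is integrable over $K\times\mathbb R$ for every compact $K$. Let $\zeta\in C_c^\infty(\mathbb R)$. Since $|\psi|^2|B|\le\sqrt2|\psi||\partial_x\psi|$, It\^o's formula writes $\zeta(X_t)$ as the sum of an $L^2$-bounded martingale and a process of integrable total variation. Hence $\zeta(X_t)$ converges almost surely as $t\to\pm\infty$. The limits vanish because $\E\int\zeta(X_t)^2dt<\infty$.

Each path therefore tends to $+\infty$ or $-\infty$ in each direction of time. To the right of the potential, $\psi$ is a free packet moving to the right with squared norm $P_{\rm tr}$. So almost every path comes from $-\infty$, and it is transmitted with probability $P_{\rm tr}$.

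\emph{Step 2: the stationary problem.} The drift belonging to $\varphi$ is $B_0=g'/g$, where $g=|\varphi|e^S$. Let $\mathcal L=\frac12\partial_x^2+B_0\partial_x$. With $R=\ln|\varphi|$, the Schr\"odinger equation reads
\[
R''+R'^2-S'^2=2(V-E),\qquad S''+2R'S'=0 .
\]
Adding these gives $g''/g=2(V-E)+2S'^2$. Therefore
\begin{equation}
\mathcal L(y/g)=-(Hy)/g,\qquad w'=2k/g^2,\qquad\mathcal Lw=0\quad(x>a).
\label{conj}
\end{equation}
In particular $|\varphi|e^{\pm S}$ solve the differential equation $Hy=0$. The existence of a solution which is positive on all of $I$ implies $\lambda_1>0$. The kernel of $H^{-1}$ built from these two solutions is (\ref{green}). The cumulants of $\tau_*$ are
\begin{equation}
c_n=(n-1)!\sum_j\lambda_j^{-n},
\label{cum}
\end{equation}
which gives (\ref{moments}).

Let $y_\lambda$ solve $(H+\lambda)y=0$ with $y(a)=0$ and $y'(a)=1$. The function $\lambda\mapsto y_\lambda(b)$ is entire of order $1/2$, with simple zeros at the points $-\lambda_n$. By Hadamard's theorem,
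\begin{equation}
\E\,e^{-\lambda\tau_*}=y_0(b)/y_\lambda(b)\qquad(\mathrm{Re}\,\lambda>-\lambda_1).
\label{laplace}
\end{equation}

Let $f$ solve $\mathcal Lf=-i\theta f$ on $I$ with $f(a)=0$ and $f(b)=w(b)$, and put $f=0$ for $x<a$. By (\ref{conj}), $f$ is a multiple of $y_{-i\theta}/g$ and $w$ is a multiple of $y_0/g$. Matching them at $b$ gives
\begin{equation}
f'(a+)=\Phi(\theta)\,w'(a+).
\label{slope}
\end{equation}
For the diffusion with generator $\mathcal L$ and hitting times $t_a,t_b$, we have $f(x)=w(b)\,\E_x[e^{i\theta t_b};t_b<t_a]$. Hence $|f|\le w$. Also $(wf'/w'-f)'=-2i\theta fw/w'$. Integrating from $a$, we obtain
\begin{equation}
|f'|\le(1+M|\theta|)\,w'\quad\text{on }(a,b].
\label{grad}
\end{equation}

\emph{Step 3: an exact identity for the packet.} Let $\ell_t=\sup\{s\le t:X_s\le a\}$. Define
\[
Y_t=\begin{cases}e^{i\theta(t-\ell_t)}f(X_t)&\text{if the path has not reached $b$ during $[\ell_t,t]$},\\
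e^{i\theta(t'-\ell_t)}w(X_t)&\text{if it first reached $b$ at the time $t'\in[\ell_t,t]$}.\end{cases}
\]
The process $Y$ is adapted, continuous and bounded. By continuity of the path, the two cases alternate only finitely often in a bounded time interval.

In the first case, $e^{-i\theta\ell_t}$ has finite variation and varies only when $f(X_t)=0$. Its variation therefore contributes nothing to $dY$. (This is the balayage argument of Az\'ema and Yor; see Ref.~\cite{RY}, Sec.~VI.4.) In the second case the exponential factor is constant.

Write $\delta B=B-B_0$, and let $L$ be the local time of $X$ at $a$. The It\^o--Tanaka formula gives
\begin{align*}
dY_t&=K_t\,(dW_t+\delta B\,dt)+\tfrac12f'(a+)\,dL_t,\\
dw(X_t)&=w'(X_t)\,(dW_t+\delta B\,dt)+\tfrac12w'(a+)\,dL_t .
\end{align*}
Here $K_t$ is the expression for $Y_t$ with $f',w'$ in place of $f,w$, and both derivatives are taken to be zero for $x\le a$. We have used that $\ell_t=t$ on the support of $dL$.

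By (\ref{slope}), the local time cancels in $Y_t-\Phi\,w(X_t)$. By Step 1 this bounded process tends to $0$ as $t\to-\infty$. As $t\to\infty$ it tends to $e^{i\theta\tau}-\Phi$ on transmitted paths and to $0$ on the others. Taking expectations,
\begin{equation}
\E[e^{i\theta\tau}-\Phi;\ {\rm transmitted}]=\E\int\big(K_t-\Phi\,w'(X_t)\big)\,\delta B\,dt .
\label{identity}
\end{equation}
The right side converges absolutely by the next step.

\emph{Step 4: the error.} By (\ref{grad}), $|K_t-\Phi w'|\le(2+M|\theta|)w'$. Put $\chi=\psi/\varphi$. Then $|\delta B|\le\sqrt2|\partial_x\chi/\chi|$ and $w'|\varphi|^2=2ke^{-2S}$. Plancherel's theorem gives $\int|\chi|^2dt=P_{\rm tr}\|r\|^2$ and $\int|\partial_x\chi|^2dt=P_{\rm tr}\|r'\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\E\int w'(X_t)|\delta B|\,dt\le2\sqrt2\,k\int_a^\infty dx\,e^{-2S}\int dt\,|\chi||\partial_x\chi|\le P_{\rm tr}\,\eta .
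\label{L1}
\end{equation}
This proves (i).

For a fixed barrier, $r_p$ and $r_p'$ are smooth in $p$, and $r_k=1$. To the right of the potential, $|r_p|=1$, $|r_p'|=|p-k|$, and $e^{-2S}$ decays exponentially. Hence $\eta=O(\sigma)$ in (ii), and convergence in law follows.

\emph{Step 5: the moments.} Since $P_{\rm tr}\to|T_k|^2>0$, it suffices to bound $\E[\tau^{5/2};{\rm transmitted}]$ uniformly in $\sigma$. Let $\tau_{\rm tot}=\int1_I(X_t)\,dt$. A set of times of measure $s$ satisfies $\int t^{12}dt\ge cs^{13}$. Plancherel's theorem, applied also to six energy derivatives of the amplitude, gives
\begin{equation}
\E\,\tau_{\rm tot}=O(1),\qquad \E\,\tau_{\rm tot}^{13}\le C\int_I\!\int t^{12}|\psi|^2dt\,dx=O(\sigma^{-12}),\qquad\E\int1_I\,\delta B^2dt=O(\sigma^2).
\label{apriori}
\end{equation}
Let $\alpha_t$ be the time since the path was last outside $(a,b)$, and let $N=\E\int\alpha_t^{3/2}dt$. By (\ref{apriori}), $N$ is finite.

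Let $h$ solve $\mathcal Lh=-1$ in $(a,b)$ and vanish elsewhere. Apply It\^o's formula to $\alpha_t^{3/2}h(X_t)$ as in Step 3. The local times drop out because $\alpha_t=0$ at the edges. The terms at $t=\pm\infty$ vanish along suitable sequences because $N<\infty$. Thus
\[
N=\E\int\big(\tfrac32\alpha_t^{1/2}h+\alpha_t^{3/2}h'\,\delta B\big)\,dt .
\]
Put $\Lambda=\sigma^{-4/3}$. Treating $\alpha\le\Lambda$ and $\alpha>\Lambda$ separately, we have for any $\epsilon>0$
\[
\alpha^{1/2}+\alpha^{3/2}|\delta B|\le\epsilon\,\alpha^{3/2}+C_\epsilon\big[1+(1+\Lambda^{3/2})\,\delta B^2+\Lambda^{-9}\alpha^{12}\big].
\]
Since $\int\alpha_t^{12}dt\le\tau_{\rm tot}^{13}$, (\ref{apriori}) shows that the bracket, integrated over the time spent in $I$, has bounded expectation. The functions $h,h'$ are bounded, so a small $\epsilon$ gives $N=O(1)$. Finally $\tau^{5/2}\le\frac52\int\alpha_t^{3/2}dt$ on transmitted paths. \hfill$\square$

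\medskip
The text of Ref.~\cite{HO} speaks of the traversal time, whereas its defining formula is $\tau_{\rm tot}$. The two behave very differently.

\begin{proposition}\label{p1}
In the limit of Theorem~\ref{t1}(ii), the law of $\tau_{\rm tot}$ for transmitted paths converges to that of the time $\tau_{\rm tot}^*$ which the diffusion $\mathcal L$, started at $a$, spends in $I$. The mean of $\tau_{\rm tot}^*$ is the Bohmian crossing time $\int_Idx/S'$. For a rectangular barrier of fixed height above $E$, the ratio $\tau^*_{\rm tot}/\langle\tau^*_{\rm tot}\rangle$ becomes exponentially distributed as $d\to\infty$.
\end{proposition}

\noindent\emph{Proof.} For $a'<a$, let $\tilde w=(1-e^{-2[S-S(a')]})^+$. Apply the It\^o--Tanaka formula to $\tilde w(X_t)$ from the first visit to $a$ onward. The local time term is nonnegative, so (\ref{L1}) with $a'$ in place of $a$ gives
\[
P_{\rm tr}\ge\tilde w(a)\,\mathbb P(\text{the path visits }a)-O(\sigma).
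\]
Let $\sigma\to0$ and then $a'\to-\infty$. It follows that the probability of visiting $a$ and being reflected tends to zero.

For $\lambda>0$, let $F(x)=\E_xe^{-\lambda\tau^*_{\rm tot}}$. Then $\mathcal LF=\lambda1_IF$, $F$ is constant for $x\le a$, $F(\infty)=1$, and $|F'|\le Cw'$. It\^o's formula and (\ref{L1}) give
\[
\E[e^{-\lambda\tau_{\rm tot}};{\rm transmitted}]+F(a)\,\E[e^{-\lambda\tau_{\rm tot}};{\rm reflected}]=F(a)+O(\sigma).
\]
The second expectation is $1-P_{\rm tr}+o(1)$, which proves the convergence.

The Green function of $\mathcal L$ on the line is $e^{-2[S(x)-S(y)]^+}/S'(y)$. By Kac's moment formula, with $x_0=a$,
\[
\langle(\tau^*_{\rm tot})^n\rangle=n!\int_{I^n}\prod_{j=1}^ne^{-2[S(x_{j-1})-S(x_j)]^+}\frac{dx_j}{S'(x_j)} .
\]
For a thick rectangular barrier, the weight $dx/S'\propto|\varphi|^2dx$ is concentrated within a bounded distance of $a$, where $S\to0$. The normalized moments therefore tend to $n!$. \hfill$\square$

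\medskip
For $k=\kappa$ the mean of $\tau^*_{\rm tot}$ is $\sinh(2\kappa d)/2\kappa^2$. A plane-wave law with $\langle\tau\rangle\approx d/\kappa$ thus belongs to the passing time, and we study only that time from now on.

\section{Tunneling time distribution and the crossover}

The two relations observed in Ref.~\cite{HO} are the extreme cases of inequalities which hold for every barrier shape.

\begin{theorem}\label{t2}
Suppose $V\ge E$ on $I$, and let $\kappa=\inf_I\sqrt{2(V-E)}$. Then
\begin{equation}
\Delta\tau_*\le\sqrt{\tfrac25}\;\langle\tau_*\rangle,
\label{b1}
\end{equation}
and, if $\kappa>0$,
\begin{equation}
\Delta\tau_*\le\frac{\sqrt{\langle\tau_*\rangle}}{\kappa},\qquad\langle\tau_*\rangle\le\frac d\kappa .
\label{b2}
\end{equation}
None of the constants can be improved.
\end{theorem}

\noindent\emph{Proof.} Ashbaugh and Benguria \cite{AB} proved that the Dirichlet eigenvalues of a Schr\"odinger operator on an interval with a nonnegative potential satisfy $\lambda_n/\lambda_1\le n^2$. This applies to $H$. Write $\rho_n=\lambda_1/\lambda_n=n^{-2}+\delta_n$, so that $\delta_1=0$ and $\delta_n\ge0$, and put $\delta=\sum\delta_n$. For $n\ge2$ we have $\rho_n+n^{-2}\le5/4$. Hence
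\[
\sum\rho_n^2\le\frac{\pi^4}{90}+\frac54\,\delta\le\frac{\pi^4}{90}+\frac{2\pi^2}{15}\,\delta\le\frac25\Big(\frac{\pi^2}6+\delta\Big)^2=\frac25\Big(\sum\rho_n\Big)^2 .
\]
By (\ref{cum}) this is (\ref{b1}).

The potential in $H$ is at least $\kappa^2/2$. The maximum principle then gives $G(x,x)\le1/\kappa$ and $G(x,y)\le G(x,x)e^{-\kappa|x-y|}$. Hence $\int G(x,y)^2dy\le G(x,x)/\kappa^2$, and (\ref{b2}) follows from (\ref{moments}). Sharpness follows from Theorem~\ref{t3}. \hfill$\square$

\medskip
Now let $V=V_0>E$ on $I$ and $V=0$ elsewhere. Put $\kappa=\sqrt{2(V_0-E)}$, $D=\kappa d$, $\omega=k/\kappa$ and $z=\kappa(b-x)$. Inside the barrier, $\varphi=e^{ikb}(\cosh z-i\omega\sinh z)$. The Dirichlet problem may be solved from either end, so (\ref{laplace}) becomes
\begin{equation}
\E\,e^{-\lambda\tau_*}=\frac{y(D;1)}{y(D;\mu)},\qquad\mu=\sqrt{1+2\lambda/\kappa^2},
\label{rect}
\end{equation}
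where $y(z;\mu)$ is defined by
\begin{equation}
y''=(\mu^2+Q)\,y,\qquad y(0)=0,\quad y'(0)=1,\qquad Q(z)=\frac{2\omega^2}{(\cosh^2z+\omega^2\sinh^2z)^2}.
\label{rectode}
\end{equation}

\begin{theorem}\label{t3}
Fix $k$ and $V_0>k^2/2$.

(i) As $d\to0$, $\langle\tau_*\rangle\sim d^2/3$ and $\Delta\tau_*/\langle\tau_*\rangle\to\sqrt{2/5}$.

(ii) The limit $J(\mu)=\lim_{z\to\infty}2\mu e^{-\mu z}y(z;\mu)$ exists near $\mu=1$. Let $j_1,j_2$ be the first two derivatives of $\ln J$ at $\mu=1$. As $d\to\infty$,
\begin{equation}
\kappa^2\langle\tau_*\rangle=D-1+j_1+O(e^{-D}),\qquad\kappa^4\Delta\tau_*^2=D-2+j_1-j_2+O(e^{-D}),
\label{opaque}
\end{equation}
and $\kappa^{2n}c_n=(2n-3)!!\,D+O(1)$ for $n\ge2$.

(iii) There are constants $c,C>0$, depending only on $k$ and $V_0$, with the following property. If $A$ is supported in $|p-k|\le\sigma$ and $\sigma(1+d)\le c$, then $M\le C$ and $\eta\le C\sigma(1+d)$. Consequently, if $d\to\infty$ and $\sigma d\to0$, the passing time of the transmitted paths satisfies
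\begin{equation}
\frac{\tau-d/\kappa}{\sqrt{d/\kappa^3}}\ \longrightarrow\ \mathcal N(0,1)\quad\text{in law}.
\label{clt}
\end{equation}
\end{theorem}

Part (iii) only asks that the packet be much longer than the barrier, although $P_{\rm tr}$ is of order $e^{-2\kappa d}$.

\medskip
\noindent\emph{Proof.} (i) Since $0<S'\le k$, the difference $\lambda_n-n^2\pi^2/2d^2$ lies between $\kappa^2/2$ and $\kappa^2/2+k^2$. Now use (\ref{cum}).

(ii) The function $u=2\mu e^{-\mu z}y$ satisfies
\[
u(z)=1-e^{-2\mu z}+\frac1{2\mu}\int_0^z\big(1-e^{-2\mu(z-s)}\big)Q(s)\,u(s)\,ds .
\]
Here $Q=O(e^{-4z})$. By Gronwall's inequality, $u$ is bounded uniformly for complex $|\mu-1|\le1/4$. The equation then gives $u(z)=J(\mu)+O(e^{-z})$ with $J$ analytic, and $J(1)\ge1$ because $Q\ge0$. In a fixed complex neighborhood of $\lambda=0$, we obtain
\[
\ln\E\,e^{-\lambda\tau_*}=-(\mu-1)D+\ln\mu-\ln\frac{J(\mu)}{J(1)}+O(e^{-D}).
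\]
Cauchy's estimates allow us to differentiate this, which gives the cumulants.

(iii) Take $c$ small enough that all momenta in the packet stay away from $0$ and from the barrier top. Their decay constants then differ from $\kappa$ by $O(\sigma)$. Inside the barrier it follows that $|\varphi_p|\le Ce^z$, while $|\varphi|\ge e^z/2$. Thus $|r_p|\le C$.

The Wronskian $\mathcal W=\varphi\varphi_p'-\varphi'\varphi_p$ satisfies $|\mathcal W(b)|=|p-k|$ and $\mathcal W'=(k^2-p^2)\varphi\varphi_p$. Hence $|\mathcal W|\le C\sigma e^{2z}$ and $|r_p'|=|\mathcal W|/|\varphi|^2\le C\sigma$. The half-line $x>b$ contributes $O(\sigma)$ to (\ref{eta}), so $\eta\le C\sigma(1+d)$.

On $I$ we have $0\le S\le\pi/2$. Therefore
\[
\frac w{w'}=\frac{e^{2S}-1}{2S'}\le C\,\frac S{S'}=C|\varphi(x)|^2\int_a^x|\varphi|^{-2}dy\le C' .
\]
So $w^2/w'\le C'^2w'$, and $M\le2C'^2$. The cumulants in (ii) give (\ref{clt}) for $\tau_*$, and (\ref{main}) transfers it to $\tau$. \hfill$\square$

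\medskip
In the case $V_0=2E$ simulated in Ref.~\cite{HO}, we have $\omega=1$ and $Q=2/\cosh^22z$. This is a P\"oschl--Teller potential, whose odd solution is (Ref.~\cite{Flugge}, Problem 39)
\begin{equation}
y(z;\mu)=\tfrac12(\cosh2z)^{(1+i)/2}\sinh2z\;\,{}_2F_1\Big(\frac{3+i+\mu}4,\frac{3+i-\mu}4;\frac32;-\sinh^22z\Big).
\end{equation}
With (\ref{rect}), this gives the Laplace transform in closed form for every width. The asymptotic form of ${}_2F_1$ at large argument yields
\begin{equation}
J(\mu)=\frac{\sqrt\pi\;2^{-\mu/2}\,\Gamma(1+\mu/2)}{\Gamma\big(\frac{\mu+3+i}4\big)\,\Gamma\big(\frac{\mu+3-i}4\big)},\qquad j_1\approx-0.075,\quad j_2\approx0.051 .
\end{equation}
For $\kappa=1$ and $d=10$, the asymptotic formulas (\ref{opaque}) give $\langle\tau_*\rangle\approx8.9$ and $\Delta\tau_*\approx2.8$. The Gamma fit reported in Ref.~\cite{HO} for these parameters has mean $9.7$ and deviation $2.8$. We do not attempt to account for the difference in the mean, which depends on how the passage is delimited at the edges of the barrier.

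These results confirm the two observed relations and fix their constants. They also correct three other conclusions of Ref.~\cite{HO}.

First, there is no phase transition. The coefficient in (\ref{rectode}) is analytic and independent of $d$, so all cumulants are real-analytic functions of $d>0$. In a thin barrier the first few terms of (\ref{law}) dominate, whereas in an opaque one the variance is shared among a number of terms of order $\kappa d$. The two bounds on $\Delta\tau_*$ cross at $\kappa^2\langle\tau_*\rangle=5/2$.

Second, the distribution is never a Gamma distribution. Every Gamma law has $c_1c_3/c_2^2=2$, while (\ref{cum}) and the Cauchy--Schwarz inequality give $c_1c_3/c_2^2>2$ for every barrier. For the rectangular barrier this ratio tends to $20/7$ as $d\to0$ and to $3$ as $d\to\infty$.

Third, the law of $\kappa^2\tau_*$ is not a function of $\kappa d$ alone. As $\omega\to0$ we have $J\to1$ and $j_1\to0$, whereas $j_1\approx-0.075$ at $\omega=1$. The difference is small, which is consistent with the observed collapse of the data.

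\section{Quantum-classical correspondence}

We now restore $\hbar$, keep $m=1$, and let $\hbar\to0$ at fixed $V$ and $E$. For the rectangular barrier, Theorem~\ref{t3} gives Gaussian fluctuations about the WKB time, with
\begin{equation}
\Delta\tau_*^2\sim\frac{\hbar\,\tau_{\rm WKB}}{2(V_0-E)},\qquad\tau_{\rm WKB}=\int_a^b\frac{dx}{\sqrt{2(V-E)}} .
\end{equation}
This is the $\hbar^{1/2}$ law proposed in Ref.~\cite{HO}. It relies on the discontinuities of $V$, as we now show.

Let $V$ be smooth and compactly supported, and let $E>0$. Assume that $V>E$ on $(a,b)$, that $V<E$ outside $[a,b]$, and that $V'(a)>0>V'(b)$. In terms of the Airy functions, put
\[
\mathcal M=\sqrt{\Ai^2+\Bi^2},\qquad U=\frac2{\pi^2\mathcal M^4}.
\]
Let $R_s$ be the solution of $R''=(\xi+s+U(\xi))R$ with $R_s(\xi)/\Ai(\xi+s)\to1$ as $\xi\to\infty$. Define
\begin{equation}
F_a(s)=\Ai(s),\qquad F_b(s)=R_s(0).
\end{equation}
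Both are continuous, and both are positive at $s=0$ because $U\ge0$. Neither depends on the barrier.

\begin{theorem}\label{t4}
There are independent random variables $Z_a,Z_b$ with $\E\,e^{-sZ_e}=F_e(0)/F_e(s)$ for small $|s|$ and $e=a,b$. As $\hbar\to0$,
\begin{equation}
\frac{\tau_*-\tau_{\rm WKB}}{\hbar^{1/3}}\ \longrightarrow\ \gamma_aZ_a+\gamma_bZ_b,\qquad\gamma_e=\Big(\frac2{V'(e)^2}\Big)^{1/3},
\label{airy}
\end{equation}
in law and in all moments. The limit has positive variance and is not Gaussian.
\end{theorem}

\noindent\emph{Proof.} With $\hbar$ restored, the equation for $y_\lambda$ is
\begin{equation}
\hbar^2y''=\big[2(V-E+\varepsilon)+2\hbar^2S'^2\big]y,\qquad\varepsilon=\hbar\lambda .
\label{hode}
\end{equation}
We take $\lambda=s\hbar^{-1/3}$ with $|s|\le s_0$ for a small fixed $s_0$. All estimates below are uniform in $s$. Fix a point $c\in(a,b)$ and a point $x_+$ to the right of the support of $V$.

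\emph{Step 1: reduction to Airy's equation.} We use the Langer transformation (Ref.~\cite{Olver}, Chap.~11) at the turning point of energy $E-\varepsilon$ near $e$. Let $\zeta_\varepsilon(x)$ vanish at that point and satisfy $\zeta_\varepsilon'^2\zeta_\varepsilon=2(V-E+\varepsilon)$. It is smooth in $(x,\varepsilon)$ with $\zeta_\varepsilon'\ne0$, on a neighborhood of $[a,c]$ for $e=a$ and of $[c,x_+]$ for $e=b$. With $\xi=\hbar^{-2/3}\zeta_\varepsilon$ and $Y=|\xi'|^{1/2}y$, Eq.~(\ref{hode}) becomes
\begin{equation}
Y_{\xi\xi}=(\xi+P)\,Y,\qquad P=2(S'/\xi')^2+O(\hbar^{4/3}).
\label{langer}
\end{equation}
The range of $\xi$ has length $O(\hbar^{-2/3})$, so the last term tends to zero in $L^1$. Expanding at the turning point gives $\xi(e)=\gamma_es+o(1)$.

Equation (\ref{langer}) is equivalent to a Volterra equation with the kernel
\[
\mathcal K(\xi,\xi_1)=\pi\big[\Bi(\xi)\Ai(\xi_1)-\Ai(\xi)\Bi(\xi_1)\big].
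\]
For $\xi_1\le\xi$ we have $|\mathcal K(\xi,\xi_1)|\,\mathcal M(\xi_1)\le C\mathcal M(\xi)$, because $\mathcal M^2$ is bounded on the negative axis and $\Ai\,\mathcal M$ on the positive axis. By Gronwall's inequality, $Y/\mathcal M$ depends continuously in the supremum norm on $P\in L^1$ and on the Airy solution with the same initial data. This continuity is uniform in the length of the interval.

\emph{Step 2: the current velocity.} The function $\varphi$ obeys (\ref{hode}) with $\varepsilon=0$ and without the term in $S'$. Apply Step 1 on $[c,x_+]$, and write $\xi_0=\hbar^{-2/3}\zeta_0$. At $x_+$, the data of the outgoing wave agree with those of a multiple of $\Bi+i\Ai$ up to a relative error $O(\hbar)$. Hence $|\xi_0'|^{1/2}\varphi=\mathrm{const}\cdot[\Bi+i\Ai+o(1)\mathcal M]$ uniformly. Evaluating the conserved current at $x_+$, we find
\begin{equation}
S'=\frac{|\xi_0'|}{\pi\mathcal M(\xi_0)^2}\,(1+o(1))\quad\text{uniformly on }[c,b].
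\label{Sp}
\end{equation}

Inside the barrier $|\varphi|^2$ is convex, and $|\varphi(c)/\varphi(b)|$ is exponentially large. So $|\varphi|\ge|\varphi(c)|$ on $[a,c]$, and $S'$ is exponentially small there. Thus $P\to0$ in $L^1$ on $[a,c]$.

On $[c,b]$ the difference $\xi-\xi_0$ is bounded, and it tends to $\gamma_bs$ when $\xi$ stays bounded. Also $\xi_0'/\xi'\to1$. By (\ref{Sp}) and dominated convergence, $P\to U(\xi-\gamma_bs)$ in $L^1$ on that side.

\emph{Step 3: matching at $c$.} Let $y^e$ solve (\ref{hode}) and vanish at $e$ with unit inward slope. Normalize the corresponding $Y$ by $Y_\xi=1$ at $\xi(e)$. By variation of constants,
\[
Y=\beta_1\Bi+\beta_2\Ai,\quad Y_\xi=\beta_1\Bi'+\beta_2\Ai',\qquad\beta_1'=\pi\Ai\,PY,\quad\beta_2'=-\pi\Bi\,PY .
\]
Since $|Y|\le C\mathcal M$, we have $\beta_2=O(\Bi^2)$ at $\xi(c)$. As $\Ai\,\Bi\to0$, the terms containing $\beta_2$ are $o(\Bi)$ and $o(\Bi')$ there.

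By Steps 1 and 2, $\beta_1(\xi(c))$ converges to the value $\beta_1(\infty)$ of the limiting problem. The Wronskian of the limiting solution with the decaying one equals $F_e(\gamma_es)$ at the left end point and $\beta_1(\infty)/\pi$ at infinity. Therefore
\begin{equation}
y^e(c)=|\xi'(e)\xi'(c)|^{-1/2}\big[\pi F_e(\gamma_es)+o(1)\big]\Bi(\xi(c)).
\label{half}
\end{equation}
The logarithmic derivative of $y^e$ at $c$, in the direction away from $e$, is $\hbar^{-1}\sqrt{2(V(c)-E)}\,(1+o(1))$.

Now $y_\lambda(b)$ is the Wronskian $(y^a)'y^b-y^a(y^b)'$, which we evaluate at $c$. Using $\Bi(\xi)\sim\pi^{-1/2}\xi^{-1/4}\exp(\frac23\xi^{3/2})$, we obtain
\[
y_\lambda(b)=C_\hbar\big[F_a(\gamma_as)F_b(\gamma_bs)+o(1)\big]e^{\mathcal A(\varepsilon)/\hbar},\qquad\mathcal A(\varepsilon)=\int\sqrt{2(V-E+\varepsilon)^+}\,dx,
\]
where $C_\hbar>0$ does not depend on $s$. The action $\mathcal A$ is the sum of the two values of $\frac23\zeta_\varepsilon(c)^{3/2}$, so it is smooth in $\varepsilon$, and $\mathcal A'(0)=\tau_{\rm WKB}$. Hence
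\[
[\mathcal A(\varepsilon)-\mathcal A(0)]/\hbar=\lambda\tau_{\rm WKB}+O(\hbar^{1/3}).
\]
For small $\hbar$, $y_\lambda(b)$ has no zero with $|s|\le s_0$, so (\ref{laplace}) applies. It gives
\[
\E\exp\Big[-s\,\frac{\tau_*-\tau_{\rm WKB}}{\hbar^{1/3}}\Big]\longrightarrow\frac{F_a(0)}{F_a(\gamma_as)}\,\frac{F_b(0)}{F_b(\gamma_bs)}\qquad(|s|\le s_0).
\]
Convergence of moment generating functions in a neighborhood of zero implies convergence in law \cite{Curtiss} and convergence of all moments.

The same argument applies to (\ref{half}) on each half of the barrier, since the ratio of $y^e(c)$ at $0$ and at $\lambda$ is again the Laplace transform of a sum of exponentials. Thus $Z_a$ and $Z_b$ exist, and their cumulants of order two and higher are nonnegative. Finally, put $\varrho=\Ai'(0)/\Ai(0)\approx-0.729$. Airy's equation shows that $Z_a$ has variance $\varrho^2>0$ and third cumulant $1+2\varrho^3>0$. So the limit is neither degenerate nor Gaussian. \hfill$\square$

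\medskip
The passing time therefore concentrates at the B\"uttiker--Landauer time for every barrier of this class. Its leading fluctuations come from layers of width $\hbar^{2/3}$ at the turning points, and depend on the barrier only through the two slopes there.

\section{Summary}

We have shown that the passing time of transmitted Nelson paths in a wide packet is distributed as a sum of independent exponential times, with rates given by the operator (\ref{H}). For a fixed barrier, the law, the average and the deviation all converge. For a rectangular barrier, the approximation in law holds at any opacity once the packet is much longer than the barrier.

The crossover found by Hara and Ohba is a smooth passage between two sharp bounds, $\Delta\tau_*\le\sqrt{2/5}\,\langle\tau_*\rangle$ and $\Delta\tau_*\le\sqrt{\langle\tau_*\rangle}/\kappa$. In the classical limit the deviation is of order $\hbar^{1/2}$ for a rectangular barrier and of order $\hbar^{1/3}$ for a smooth one.

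In Theorem~\ref{t4} the plane-wave limit is taken before $\hbar\to0$. For packets no longer than the barrier, the bound (\ref{main}) remains valid but need not be small, and their distribution is left open.

\end{document}
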